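\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{1_{\mathcal P}}
\numberwithin{equation}{section}

\begin{document}

\title{A simple proof of the Erd\H{o}s--P\'olya--Tur\'an conjecture on prime gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Erd\H{o}s and Tur\'an raised many questions about how a gap between primes
compares with its neighbours. Write $\mathcal P=\{p_1<p_2<\cdots\}$ for the set
of primes and put
\begin{equation}
d_n=p_n-p_{n-1}\qquad(n\geqslant2).
\end{equation}
Having proved in 1948 that each of $d_{n+1}>d_n$ and $d_{n+1}<d_n$ occurs
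infinitely often, they asked \cite{ET} which real linear forms
\begin{equation}\label{form}
a_1p_{n+1}+\dots+a_{\ell+1}p_{n+\ell+1}
\end{equation}
take both signs infinitely often. Together with P\'olya they predicted the
answer: the partial sums
\begin{equation}
\alpha_j=a_1+\dots+a_j
\end{equation}
should satisfy $\alpha_{\ell+1}=0$ and include both a positive and a negative
number.

After obtaining partial results (see \cite{Pin2}), Pintz \cite{Pin3} proved this
in 2015. He showed that a gap can exceed its $\ell$ neighbours on either side by
a factor $(\log n)^{c(\ell)}$, with $c(\ell)$ exponentially small in $\ell$. His
proof rests on the work of Banks, Freiberg and Maynard \cite{BFM}. There an
Erd\H{o}s--Rankin construction makes all unwanted integers of an interval
composite, and the sieve of Maynard \cite{May} and Tao is run in the resulting
arithmetic progression. The modulus is a power of the size of the primes, so this
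needs a special Bombieri--Vinogradov theorem, zero-free regions for smooth moduli
and the removal of an exceptional modulus. Pintz applies the outcome to a tuple
with $31(32\ell+47)$ parts, in which every spacing has its own order of magnitude.
The later refinements \cite{Pin4}, \cite{Mer} of \cite{BFM} need fewer parts but
keep the same foundations.

In this note we give a proof that uses none of these tools. Apart from textbook
estimates, the only result we quote is the classical Bombieri--Vinogradov theorem.
Our tuple consists of eight translates of one fixed arithmetic progression. Under
the Maynard--Tao weights each translate contains more than $\ell$ primes with
probability greater than $1/7$, so two of them do so at once. Unwanted primes need
not be sieved out, because the tuple is shorter than the average gap and they are
improbable anyway. The argument also gives a stronger theorem: any exponent below
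$1/3$ is permissible, whatever $\ell$ is.

\section{The conjecture and its quantitative form}

By partial summation, \eqref{form} equals
\begin{equation}
\alpha_{\ell+1}p_{n+\ell+1}-\sum_{j=1}^{\ell}\alpha_jd_{n+j+1}.
\end{equation}
Since $d_n=o(p_n)$, its sign is eventually constant if $\alpha_{\ell+1}\neq0$.
The prediction therefore comes down to the following statement.

\begin{conj}[Erd\H{o}s--P\'olya--Tur\'an]
Let $\alpha_1,\dots,\alpha_\ell$ be real. The sum
\begin{equation}\label{gapform}
\alpha_1d_{n+1}+\dots+\alpha_\ell d_{n+\ell}
\end{equation}
takes both signs infinitely often precisely when some $\alpha_i$ is positive and
some $\alpha_j$ is negative.
\end{conj}

\begin{theorem}[Pintz]\label{th1}
The Erd\H{o}s--P\'olya--Tur\'an conjecture holds.
\end{theorem}

Necessity is obvious. As in \cite{Pin3}, sufficiency comes from gaps that
dominate their neighbours. Put
\begin{equation}
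\Delta_\ell(m)=\max_{1\leqslant|i|\leqslant\ell}d_{m+i}.
\end{equation}

\begin{theorem}[Pintz]\label{th2}
For each $\ell\geqslant1$ the ratio $d_m/\Delta_\ell(m)$ is unbounded.
\end{theorem}

Indeed, if $\alpha_i\ne0$ and this ratio is large enough, then \eqref{gapform}
has the sign of $\alpha_i$ at $n=m-i$. Both theorems are thus consequences of the
next one.

\begin{theorem}\label{th3}
Let $0<c<1/3$. Then for each $\ell\geqslant1$
\begin{equation}\label{main}
\limsup_{m\to\infty}\frac{d_m}{(\log m)^c\,\Delta_\ell(m)}=\infty .
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3 of \cite{Pin3} asserts that this upper limit is positive for an
exponent $c(\ell)=C_1e^{-C_2\ell}$. To our knowledge, an exponent independent of
$\ell$ has not been recorded before.
\end{remark}

\section{Proof of Theorem~\ref{th3}}

We use the Bombieri--Vinogradov theorem in the following form (see
\cite[Chapter 28]{Dav}).

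\begin{theoA}[Bombieri--Vinogradov]
For fixed $\vartheta<1/2$ and $A>0$,
\begin{equation}
\sum_{q\leqslant x^\vartheta}\max_{(a,q)=1}
\Bigl|\pi(x;q,a)-\frac{\operatorname{li}x}{\varphi(q)}\Bigr|
\ll\frac{x}{(\log x)^A}.
\end{equation}
\end{theoA}

It enters only through the two usual asymptotic formulas for the Maynard--Tao
weights. We state these now and prove them in Section~\ref{sec4}.

Let $N\to\infty$ and $\cL=\log N$. The integer $n$ always lies in $(N,2N]$, and
implied constants may depend on anything fixed independently of $N$. Let
$\cH=\{h_1,\dots,h_r\}$ be a set of $r$ integers in $[0,\cL]$, occupying $\nu_p$
residue classes modulo $p$. Put
\begin{equation}
V=\prod_{p\leqslant\cL}\Bigl(1-\frac1p\Bigr),\qquad
\fS(\cH)=V^{-r}\prod_{p\leqslant\cL}\Bigl(1-\frac{\nu_p}p\Bigr).
\end{equation}
Mertens' theorem gives
\begin{equation}\label{Supper}
0\leqslant\fS(\cH)\leqslant V^{-r}\ll(\log\cL)^r .
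\end{equation}
Let $\cF_r$ be the set of smooth real functions on $\mathbb R^r$ with compact
support in the open simplex $t_1,\dots,t_r>0$, $t_1+\dots+t_r<1/4$. We write
$\|\cdot\|$ for the $L^2$ norm. For $F\in\cF_r$ define
\begin{gather}
f(x_1,\dots,x_r)=\int_{x_1}^\infty\!\!\cdots\int_{x_r}^\infty
F(t)\,dt_r\cdots dt_1,\label{deff}\\
\Lambda_F(n;\cH)=\sum_{u_1\mid n+h_1}\!\cdots\!\sum_{u_r\mid n+h_r}
\mu(u_1)\cdots\mu(u_r)\,
f\Bigl(\frac{\log u_1}{\cL},\dots,\frac{\log u_r}{\cL}\Bigr).
\end{gather}
Only terms with $u_1\cdots u_r<N^{1/4}$ contribute. In particular $u_j=1$ when
$n+h_j$ is prime, so
\begin{equation}\label{key}
n+h_j\in\mathcal P\quad\Longrightarrow\quad
\Lambda_F(n;\cH)=\Lambda_{\int F\,dt_j}\bigl(n;\cH\setminus\{h_j\}\bigr).
\end{equation}

\begin{lemma}
Fix $r\geqslant2$ and $F\in\cF_r$. Uniformly in $\cH$ and
$1\leqslant j\leqslant r$,
\begin{align}
\sum_n\Lambda_F(n;\cH)^2
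&=\frac N{\cL^r}\Bigl(\fS(\cH)\,\|F\|^2+o(1)\Bigr),\label{S0}\\
\sum_n\one(n+h_j)\Lambda_F(n;\cH)^2
&=\frac N{\cL^r}\Bigl(\fS(\cH)\,\Bigl\|\int F\,dt_j\Bigr\|^2+o(1)\Bigr).
\label{S1}
\end{align}
\end{lemma}

\begin{remark}
The plan of finding many primes in two regions of a tuple with very different
spacings is that of \cite{Pin3}. The weights and the shape of $F$ below are due
to Maynard \cite{May} and Tao. The use of an upper bound for prime pairs to spread
the primes over several parts of a tuple comes from \cite{BFM}, where it is traced
to the Polymath project \cite{Pol}. Pintz \cite{Pin4} sharpened it by making the
mean number of primes in each part large, and a Cauchy--Schwarz version appears in
\cite{Lau}. An upper bound sieve was used to exclude unwanted primes in
\cite{Pin1}. What we add is the configuration \eqref{blocks} and the observation
that with it the Lemma alone suffices.
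\end{remark}

\subsection*{A) The weights}

For a smooth function $g\geqslant0$, not identically zero and with compact
support in $(0,\infty)$, consider the quotient
\[
\Bigl(\int g(t)\,dt\Bigr)^2\Big/\int t\,g(t)^2\,dt .
\]
For the function $1/t$ restricted to $[1,y]$ this expression equals $\log y$. By
smoothing we can therefore find $g$ with quotient at least $10^7\ell$. Replacing
$g(t)$ by $ag(bt)$ with $a,b>0$ does not change the quotient. Given an integer
$k=8K$, we use this freedom to arrange that
\begin{equation}\label{gnorm}
\int g^2=1,\qquad\int t\,g(t)^2\,dt=\frac{10^{-4}}k .
\end{equation}
The required $b$ is proportional to $k$, so we may fix $K$ so large that $g$ is
now supported in $(0,0.01)$. Put
\begin{equation}
\varrho=\Bigl(\int g\Bigr)^2,\qquad\lambda=K\varrho .
\end{equation}
Then $\lambda\geqslant10^3\ell/8>100\ell$.

Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(x)=1$ for $x\leqslant0.02$ and
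$\chi(x)=0$ for $x\geqslant0.03$, and define the symmetric function
\begin{equation}
F(t)=\chi(t_1+\dots+t_k)\,g(t_1)\cdots g(t_k)\in\cF_k .
\end{equation}
It satisfies
\begin{equation}\label{norms}
\|F\|^2\leqslant1,\quad
0.99\varrho\leqslant\Bigl\|\int F\,dt_k\Bigr\|^2\leqslant\varrho,\quad
\Bigl\|\iint F\,dt_{k-1}\,dt_k\Bigr\|^2\leqslant\varrho^2 .
\end{equation}
The upper bounds follow from $0\leqslant\chi\leqslant1$. For the lower bound,
regard $t_1,\dots,t_{k-1}$ as independent random variables with density $g^2$. By
\eqref{gnorm} and Markov's inequality their sum is at most $0.01$ with probability
at least $0.99$, and in that event
$\int F\,dt_k=\sqrt\varrho\,g(t_1)\cdots g(t_{k-1})$.

We also fix a smooth $\psi$ with compact support in $(0,1/5)$ such that
\begin{equation}
\int\psi=1,\qquad\int\psi^2\leqslant6 .
\end{equation}
A suitable approximation to the constant $5$ on that interval will do.

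\subsection*{B) The tuple}

Fix $\gamma$ with $c<\gamma<1/3$, and let $D=k!$ and
$T=D\lfloor\cL^\gamma\rfloor$. From now on in this section, $\cH$ is the union of
the eight \emph{blocks}
\begin{equation}\label{blocks}
\cB_\varepsilon=\{D,2D,\dots,KD\}+\varepsilon_1T+\varepsilon_2T^2+\varepsilon_3T^3,
\qquad\varepsilon\in\{0,1\}^3 .
\end{equation}
For large $N$ we have $T>KD$. Then $\cH$ has $k$ elements, and
$\max\cH\ll\cL^{3\gamma}=o(\cL)$. Also $\nu_p=1$ for $p\leqslant k$ and
$\nu_p\leqslant k$ for all $p$, so
\begin{equation}\label{Slower}
\fS(\cH)\geqslant\prod_{k<p\leqslant\cL}
\Bigl(1-\frac kp\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}\gg1 .
\end{equation}
For a function $X$ of $n$ write
\begin{equation}
\langle X\rangle=\frac{\cL^k}{N\fS(\cH)}\sum_nX(n)\Lambda_F(n;\cH)^2 .
\end{equation}
The Lemma, \eqref{norms} and \eqref{Slower} give $\langle1\rangle\leqslant1+o(1)$
and
\begin{equation}\label{single}
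0.99\varrho-o(1)\leqslant\langle\one(n+h)\rangle\leqslant\varrho+o(1)
\qquad(h\in\cH).
\end{equation}
We need two more upper bounds:
\begin{align}
\langle\one(n+h)\one(n+h')\rangle&\leqslant6\varrho^2+o(1)
&&(h,h'\in\cH,\ h\ne h'),\label{pair}\\
\langle\one(n+h)\rangle&\ll(\log\cL)^{k+1}/\cL
&&(0\leqslant h\leqslant\cL,\ h\notin\cH).\label{stray}
\end{align}
Both are proved by changing the weight with \eqref{key} and then dropping a
primality condition.

For \eqref{pair} we may assume $h=h_{k-1}$ and $h'=h_k$. The function
$F^*=\psi(t_k)\int F\,dt_k$ belongs to $\cF_k$, because $0.03+1/5<1/4$, and it has
the same integral over $t_k$ as $F$. Hence
\[
\one(n+h_k)\Lambda_F(n;\cH)^2\leqslant\Lambda_{F^*}(n;\cH)^2 .
\]
Now apply \eqref{S1} to $F^*$ with $j=k-1$, noting that
$\|\int F^*dt_{k-1}\|^2\leqslant6\varrho^2$ by \eqref{norms}.

For \eqref{stray} put $h_{k+1}=h$ and $F^+=\psi(t_{k+1})F\in\cF_{k+1}$. Then
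\[
\one(n+h)\Lambda_F(n;\cH)^2\leqslant\Lambda_{F^+}(n;\cH\cup\{h\})^2 .
\]
Apply \eqref{S0} and \eqref{Supper} with $r=k+1$, and use \eqref{Slower}.

\subsection*{C) Two blocks with many primes}

Let $X_\varepsilon(n)$ be the number of primes in $n+\cB_\varepsilon$. Call the
block \emph{rich} if $X_\varepsilon(n)>\ell$. By \eqref{single} and \eqref{pair},
\begin{equation}
\langle X_\varepsilon\rangle\geqslant0.99\lambda-o(1),\qquad
\langle X_\varepsilon^2\rangle\leqslant\lambda+6\lambda^2+o(1).
\end{equation}
The Cauchy--Schwarz inequality gives
\[
\langle X_\varepsilon\rangle\leqslant\ell\langle1\rangle
+\langle X_\varepsilon^2\rangle^{1/2}\langle1_{X_\varepsilon>\ell}\rangle^{1/2}.
\]
Since $\lambda>100\ell$, it follows for large $N$ that
\begin{equation}
\langle1_{X_\varepsilon>\ell}\rangle\geqslant\frac{0.98^2}{6.01}-o(1)>\frac17 .
\end{equation}
Let $R(n)$ be the number of rich blocks, and let $Y(n)$ be the number of primes
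$n+h$ with $0\leqslant h\leqslant\max\cH$ and $h\notin\cH$. By \eqref{stray},
$\langle Y\rangle\ll\cL^{3\gamma-1}(\log\cL)^{k+1}=o(1)$. Therefore
\begin{equation}
\langle R-1-7Y\rangle\geqslant\frac87-1-o(1)>0 .
\end{equation}
So some $n\in(N,2N]$ has $R(n)>1+7Y(n)$. As $R(n)\leqslant8$, this forces
\begin{equation}\label{good}
R(n)\geqslant2,\qquad Y(n)=0 .
\end{equation}

\subsection*{D) The dominant gap}

Fix such an $n$ and two rich blocks $\cB_\varepsilon$, $\cB_{\varepsilon'}$. Let
$j$ be the largest index with $\varepsilon_j\ne\varepsilon'_j$, say
$\varepsilon_j=0$ and $\varepsilon'_j=1$. Put
\begin{equation}
b=\sum_{j<i\leqslant3}\varepsilon_iT^i,\qquad
w=KD+\sum_{1\leqslant i<j}T^i\ll T^{j-1}.
\end{equation}
Then $\cB_\varepsilon$ lies in $I=[b,b+w]$ and $\cB_{\varepsilon'}$ lies in
$I'=I+T^j$. Reading \eqref{blocks} as an expansion in base $T$, we see that no
element of $\cH$ lies between $I$ and $I'$. By \eqref{good} there is then no prime
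between $n+I$ and $n+I'$, while each of these intervals contains at least $\ell+1$
primes.

Let $p_m$ be the least prime in $n+I'$. Then $p_{m-\ell-1},\dots,p_{m-1}\in n+I$
and $p_m,\dots,p_{m+\ell}\in n+I'$, so
\begin{equation}
\frac{d_m}{\Delta_\ell(m)}\geqslant\frac{T^j-w}{w}\gg T\gg(\log m)^\gamma ,
\end{equation}
where the last step uses $m\leqslant p_m\leqslant3N$. Since $p_m>N\to\infty$ and
$\gamma>c$, we obtain \eqref{main}. \hfill$\blacksquare$

\section{Proof of the Lemma}\label{sec4}

This is the standard Fourier computation of Green and Tao \cite[Appendix D]{GT}
and Polymath \cite{Pol}. We keep the singular series, as in \cite{GPY}, so that the
shifts may grow with $N$. Much more general formulas of this kind are given in
\cite[Lemma 5.2]{Lau}, whose weights follow \cite{Ope}.

We prove \eqref{S0} and \eqref{S1} together, taking $j=r$ in the latter.
\begin{itemize}
\item For \eqref{S0}, let $\delta=0$, $G=F$ and $M=N$, and let $\Omega_q$ be the
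set of all residue classes modulo $q$. The variable $n$ runs over $(N,2N]$.
\item For \eqref{S1}, let $\delta=1$, $G=\int F\,dt_r$ and
$M=\operatorname{li}2N-\operatorname{li}N$, and let $\Omega_q$ be the set of
classes $a\bmod q$ with $(a+h_r,q)=1$. The variable $n$ is further restricted by
$n+h_r\in\mathcal P$.
\end{itemize}
Put $r'=r-\delta$, let $j$ now run over $1,\dots,r'$, and let $f$ be attached to
$G$ by \eqref{deff}. By \eqref{key}, the sum to be evaluated is in both cases
\[
S=\sum_n\Lambda_G\bigl(n;\{h_1,\dots,h_{r'}\}\bigr)^2 .
\]

\subsection*{A) The remainder terms}

Expand the square as a sum over $r'$-tuples $u,v$ of squarefree integers, and let
$q$ be the least common multiple of all the $u_j,v_j$. The support of $G$ ensures
that $q\leqslant N^\vartheta$ for a fixed $\vartheta<1/2$. At most one class
$a\bmod q$ satisfies $[u_j,v_j]\mid a+h_j$ for all $j$. Put
$\beta(u,v)=1/|\Omega_q|$ if there is such a class in $\Omega_q$, and
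$\beta(u,v)=0$ otherwise. The number of $n$ satisfying these divisibility
conditions is $M\beta(u,v)+O(E_q)$, where $E_q=1$ if $\delta=0$, and
\[
E_q=\cL+\max_{(a,q)=1}\Bigl|\pi(2N;q,a)-\pi(N;q,a)-\frac M{\varphi(q)}\Bigr|
\quad\text{if }\delta=1 .
\]
Each $q$ arises from at most $\tau(q)^{2r}$ pairs $u,v$, and trivially
$E_q\ll N/\varphi(q)$. By Cauchy--Schwarz and Theorem~A the total error is
\begin{equation}
\ll\Bigl(N\sum_{q\leqslant N}\frac{\tau(q)^{4r}}{\varphi(q)}\Bigr)^{1/2}
\Bigl(\sum_{q\leqslant N^\vartheta}E_q\Bigr)^{1/2}\ll\frac N{\cL^{r+1}} .
\end{equation}

\subsection*{B) The main term}

On $[0,\infty)^{r'}$ the function $e^{\sum x_j}f(x)$ agrees with a smooth function
of compact support. Fourier inversion gives a Schwartz function $\Phi$ with
\begin{equation}\label{fourier}
f(x)=\int\Phi(\xi)\prod_je^{-(1+i\xi_j)x_j}\,d\xi\qquad(x_j\geqslant0).
\end{equation}
Write $z_j=1+i\xi_j$, $z'_j=1+i\xi'_j$, $s_j=z_j/\cL$ and $s'_j=z'_j/\cL$. Then
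\begin{equation}\label{Sint}
S=M\iint\Phi(\xi)\Phi(\xi')\,Z\,d\xi\,d\xi'+O\bigl(N\cL^{-r-1}\bigr),
\end{equation}
where
\[
Z=\sum_{u,v}\beta(u,v)\prod_j\mu(u_j)\mu(v_j)\,u_j^{-s_j}v_j^{-s'_j}.
\]
This series is absolutely bounded by
$\prod_p(1+2\cdot4^rp^{-1-1/\cL})\ll\cL^{O(1)}$. By the rapid decay of $\Phi$ we
may therefore restrict \eqref{Sint} to $|\xi_j|,|\xi'_j|\leqslant\cL^{1/4}$, where
$s_j,s'_j\ll\cL^{-3/4}$. The Chinese remainder theorem gives $Z=\prod_pZ_p$ with
\begin{equation}\label{local}
Z_p=\frac1{p-\delta}\sum_{a\in\Omega_p}\ \prod_{j:\,p\mid a+h_j}
(1-p^{-s_j})(1-p^{-s'_j}).
\end{equation}

First let $p\leqslant\cL$. The product in \eqref{local} is empty for exactly
$p-\nu_p$ classes $a\in\Omega_p$. For the at most $r$ others its modulus is at most
$\cL^{-4/3}$, because $|1-p^{-s}|\leqslant|s|\log p$ when $\operatorname{Re}s>0$.
Thus $|Z_p|\leqslant1$ and $Z_p=(p-\nu_p)/(p-\delta)+O(\cL^{-4/3}/p)$. Replacing
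the factors one at a time, we get
\begin{equation}\label{small}
\prod_{p\leqslant\cL}Z_p=\prod_{p\leqslant\cL}\frac{p-\nu_p}{p-\delta}+O(\cL^{-1})
=V^{r'}\fS(\cH)+O(\cL^{-1}).
\end{equation}
This holds whether or not $\cH$ is admissible.

For $p>\cL$ the numbers $h_1,\dots,h_r$ are distinct modulo $p$, so
\begin{align}
Z_p&=1-\frac1{p-\delta}\sum_j\bigl(p^{-s_j}+p^{-s'_j}-p^{-s_j-s'_j}\bigr)\notag\\
&=\bigl(1+O(p^{-2})\bigr)
\prod_j\frac{(1-p^{-1-s_j})(1-p^{-1-s'_j})}{1-p^{-1-s_j-s'_j}} .\label{large}
\end{align}
If $\operatorname{Re}s>0$ and $s\ll\cL^{-3/4}$, then $\zeta(1+s)=1/s+O(1)$ and
$\sum_{p\leqslant\cL}|s|(\log p)/p\ll\cL^{-1/2}$. Hence
\begin{equation}\label{zeta}
\prod_{p>\cL}(1-p^{-1-s})
=\frac1{\zeta(1+s)}\prod_{p\leqslant\cL}(1-p^{-1-s})^{-1}
=\frac sV\bigl(1+O(\cL^{-1/2})\bigr).
\end{equation}
Combining \eqref{small}--\eqref{zeta} with \eqref{Supper}, we find uniformly in the
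restricted range that
\begin{equation}
Z=\frac{\fS(\cH)+o(1)}{\cL^{r'}}\prod_j\frac{z_jz'_j}{z_j+z'_j}.
\end{equation}
Insert this in \eqref{Sint} and restore the full range of integration, again by the
decay of $\Phi$. Differentiating \eqref{fourier} once in each variable shows that
$G(t)=\int\Phi(\xi)\prod_jz_je^{-z_jt_j}\,d\xi$ when all $t_j>0$. Since
$1/(z+z')=\int_0^\infty e^{-(z+z')t}\,dt$, it follows that
\begin{equation}
\iint\Phi(\xi)\Phi(\xi')\prod_j\frac{z_jz'_j}{z_j+z'_j}\,d\xi\,d\xi'=\|G\|^2 .
\end{equation}
Finally $M=N\cL^{-\delta}(1+O(1/\cL))$, and so
$S=N\cL^{-r}\bigl(\fS(\cH)\|G\|^2+o(1)\bigr)$. This proves the Lemma, and with it
Theorems \ref{th3}, \ref{th2} and~\ref{th1}. \hfill$\blacksquare$

\begin{thebibliography}{Pin4}

\bibitem[BFM]{BFM} W. D. Banks, T. Freiberg and J. Maynard, On limit points of the
sequence of normalized prime gaps, \emph{Proc. Lond. Math. Soc.} \textbf{113}
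(2016), 515--539.

\bibitem[Dav]{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.

\bibitem[ET]{ET} P. Erd\H{o}s and P. Tur\'an, On some new questions on the
distribution of prime numbers, \emph{Bull. Amer. Math. Soc.} \textbf{54} (1948),
371--378.

\bibitem[GPY]{GPY} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, Primes in
tuples I, \emph{Ann. of Math.} \textbf{170} (2009), 819--862.

\bibitem[GT]{GT} B. Green and T. Tao, Linear equations in primes, \emph{Ann. of
Math.} \textbf{171} (2010), 1753--1850.

\bibitem[Lau]{Lau} C. F. Lau, Limit points of normalised prime gaps under the
Elliott--Halberstam conjecture, arXiv:2612.45187.

\bibitem[May]{May} J. Maynard, Small gaps between primes, \emph{Ann. of Math.}
\textbf{181} (2015), 383--413.

\bibitem[Mer]{Mer} J. Merikoski, Limit points of normalized prime gaps,
arXiv:1811.03008.

\bibitem[Ope]{Ope} OpenAI, Positive lower density of large prime gaps, preprint,
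2026, \texttt{github.com/openai/math}.

\bibitem[Pin1]{Pin1} J. Pintz, Polignac numbers, conjectures of Erd\H{o}s on gaps
between primes, arithmetic progressions in primes, and the bounded gap conjecture,
arXiv:1305.6289.

\bibitem[Pin2]{Pin2} J. Pintz, On the ratio of consecutive gaps between primes,
arXiv:1406.2658.

\bibitem[Pin3]{Pin3} J. Pintz, On a conjecture of Erd\H{o}s, P\'olya and Tur\'an on
consecutive gaps between primes, arXiv:1504.06860.

\bibitem[Pin4]{Pin4} J. Pintz, A note on the distribution of normalized prime gaps,
arXiv:1510.04577.

\bibitem[Pol]{Pol} D. H. J. Polymath, Variants of the Selberg sieve, and bounded
intervals containing many primes, \emph{Res. Math. Sci.} \textbf{1} (2014), Art.~12.

\end{thebibliography}

\end{document}
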